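\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\wt}{\widetilde}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tgg}{\widetilde{\mathfrak{g}}}
\newcommand{\tem}{\widetilde{M}}
\newcommand{\tnab}{\widetilde{\nabla}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Holonomy of indecomposable cones]{A short proof of the holonomy theorem for indecomposable cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

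\begin{abstract}
Near a generic point, a time-like cone with a parallel null line has a metric of the form $2\,\dd u\,\dd v+u^2g$. For Lorentzian $g$, Alekseevsky, Cort\'es and Leistner proved that if the holonomy algebra of this metric is indecomposable, then it equals $\hol(g)\ltimes\rr^{1,n-1}$ unless $g$ has a parallel null vector field. We give a short proof of their theorem. It works with one irreducible subspace orthogonal to the translations in the holonomy algebra, and needs neither the classification of indecomposable subalgebras of $\so(1,n-1)$ nor the computation of their cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The holonomy of a metric cone carries much information about its base. A well-known instance is B\"ar's description of manifolds with real Killing spinors \cite{baer}, which rests on Gallot's theorem that the cone over a complete Riemannian manifold is flat or irreducible \cite{gallot}. In indefinite signature, a holonomy algebra can be reducible and yet \emph{indecomposable}, meaning that no proper nonzero invariant subspace is non-degenerate. Indefinite cones with reducible holonomy were investigated in \cite{acgl,acl}; see \cite{survey} for a survey.

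The first case to consider is that of an invariant null line. By \cite[Theorem 1.2]{acl}, a time-like cone with a parallel null line is, on a dense open set, locally isometric to
\begin{equation}\label{metric}
\big(\tem=\rr^+\times\rr\times M,\quad \tg=2\,\dd u\,\dd v+u^2g\big)
\end{equation}
for some semi-Riemannian manifold $(M,g)$. This leads to the problem of expressing $\hol(\tg)$ in terms of $\hol(g)$. If $g$ has signature $(t,s)$, then $\hol(\tg)\subset\hol(g)\ltimes\rr^{t,s}$ by \cite{leistner}, and equality holds when $g$ is Riemannian and $\tg$ is indecomposable \cite{leistner,acgl}. One may also regard $\hol(\tg)$ as the affine holonomy algebra of $g$. For Riemannian metrics, affine holonomy and its relation to cones are treated in \cite{dov}.

\subsection{Results}
The Lorentzian case is the main holonomy result of Alekseevsky, Cort\'es and Leistner \cite[Theorems 1.3 and 6.3]{acl}, and it is the theorem that we reprove here.

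\begin{theorem}\label{main}
Let $(M,g)$ be a simply connected Lorentzian manifold of dimension $n$, and suppose that the holonomy algebra of the metric $\tg$ in \eqref{metric} is indecomposable. Then one of the following holds:
\begin{enumerate}
\item $\hol(\tg)=\hol(g)\ltimes\rr^{1,n-1}$;
\item $g$ has a parallel null vector field, and $\tg$ has two parallel null vector fields that are linearly independent and mutually orthogonal.
\end{enumerate}
\end{theorem}

The invariant null line required in \cite[Theorem 1.3]{acl} always exists, since $\del_v$ is parallel.

As in \cite{acl}, we start from the space $T$ of translations in $\hol(\tg)$. The proof given there decomposes $\rr^{1,n-1}$ into indecomposable summands, distinguishes three cases according to the signature of $T$, and computes cocycles of $\hol(g)$. It relies on the four types of indecomposable, non-irreducible Lorentzian algebras \cite{bbi}, on the fact that $\so(1,n-1)$ has no proper irreducible subalgebra \cite{do}, and on an extension of the Hochschild--Serre theorem \cite{hs,solleveld}.

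Our observation is that it suffices to consider \emph{one irreducible subspace} $U\subset T^\perp$. Such a subspace is a null line or is non-degenerate. If $\hol(g)$ acts non-trivially on $U$, then $U$ lifts to an invariant subspace of $\hol(\tg)$: for a null line this follows from a comparison of eigenvalues, and otherwise from the complete reducibility theorem of Weyl. In both cases the lift gives a contradiction. Hence $U$ is trivial and provides the parallel vector field.

Section \ref{geomsec} contains the geometric facts we need. They are known from \cite{leistner,acl}, and we prove them again. Section \ref{algsec} contains the two lemmas that produce the lift, and Section \ref{holsec} the proof of the theorem. Apart from the holonomy principle, we use only the Ambrose--Singer theorem and two textbook facts about Lie algebras, all stated in Section \ref{algsec}.

\section{Parallel transport for $\tg=2\,\dd u\,\dd v+u^2g$}\label{geomsec}

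In this section $(M,g)$ is a connected, simply connected manifold of any signature. The holonomy groups of $g$ and $\tg$ are then connected, so vectors annihilated by the holonomy algebra correspond to parallel vector fields, and invariant subspaces to parallel distributions.

\subsection{The holonomy algebra and its translations}
By the Koszul formula, $\del_v$ is parallel, and for vector fields $X,Y$ on $M$ we have
\[
\tnab_YX=\nabla_YX-u\,g(X,Y)\,\del_v,\qquad \tnab_{\del_u}X=u^{-1}X,\qquad \tnab_{\del_v}X=0 .
\]
Let $\wt\gamma=(u,v,\gamma)$ be a curve in $\tem$. A vector field along $\wt\gamma$ that is orthogonal to $\del_v$ has the form $f\del_v+u^{-1}X$, with a function $f$ and a vector field $X$ along $\gamma$. The above formulae give
\begin{equation}\label{transport}
\frac{\tnab}{\dd t}\big(f\del_v+u^{-1}X\big)=\big(\dot f-g(X,\dot\gamma)\big)\del_v+u^{-1}\frac{\nabla X}{\dd t}.
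\end{equation}

Fix $p\in M$, let $\wt p=(1,0,p)$, and write
\[
V=T_pM,\qquad \ev=\del_v|_{\wt p},\qquad \g=\hol_p(g),\qquad \tgg=\hol_{\wt p}(\tg).
\]
The algebra $\tgg$ lies in the annihilator of $\ev$ in $\so(T_{\wt p}\tem)$. This annihilator is $\so(V)\ltimes V$, where $(A,w)$ acts on $T_{\wt p}\tem=\rr\ev\oplus V\oplus\rr\del_u$ by
\begin{equation}\label{action}
\ev\mapsto 0,\qquad x\mapsto Ax-g(w,x)\,\ev\quad(x\in V),\qquad \del_u\mapsto w .
\end{equation}
The projection $\pr:(A,w)\mapsto A$ is the induced action on $\ev^\perp/\rr\ev\simeq V$. By \eqref{transport}, parallel transport around a loop $\wt\gamma$ at $\wt p$ induces on this quotient the parallel transport around $\gamma$, and every loop $\gamma$ at $p$ occurs. Thus $\pr(\tgg)=\g$, as in \cite[Theorem 4.2]{leistner}. Define the space of \emph{translations}
\[
T=\{w\in V\mid (0,w)\in\tgg\}.
\]
It is the kernel of $\pr|_{\tgg}$, and it is $\g$-invariant because $[(A,w'),(0,w)]=(0,Aw)$. We have obtained that
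\begin{equation}\label{quotient}
\tgg/T\simeq\g,\qquad\text{and}\qquad \tgg=\g\ltimes V\ \text{ if }\ T=V .
\end{equation}

\subsection{Parallel vector fields and parallel lines}
The two parts of the next lemma are versions of \cite[Lemma 4.8]{acl} and \cite[Proposition 4.10]{acl}, respectively.

\begin{lemma}\label{geomlemma}
\begin{enumerate}
\item If $X$ is a parallel vector field on $M$, then $\tem$ has a parallel vector field of the form $\wt X=f\del_v+u^{-1}X$.
\item Let $L\subset V$ be a line. If $\rr\ev\oplus L$ contains a $\tgg$-invariant line other than $\rr\ev$, then $\g L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $1$-form $X^\flat=g(X,\cdot)$ is closed, so $X^\flat=\dd f$ for a function $f$ on $M$. Now apply \eqref{transport}.

(2) The invariant line defines a parallel line bundle that is orthogonal to $\del_v$ and nowhere equal to $\rr\del_v$. As $M$ is simply connected, its restriction to $M=\{(1,0)\}\times M$ is spanned by a section $\chi=f\del_v+X$. Here $X$ is a vector field on $M$ without zeros, and $X_p\in L$. There is a $1$-form $\alpha$ on $M$ with $\tnab\chi=\alpha\otimes\chi$ along $M$, which by \eqref{transport} means
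\[
\nabla X=\alpha\otimes X,\qquad X^\flat=\dd f-f\alpha .
\]
The first equation gives $\dd X^\flat=\alpha\wedge X^\flat$, and the second gives $\dd X^\flat=\alpha\wedge X^\flat-f\,\dd\alpha$. Hence $f\,\dd\alpha=0$. The function $f$ cannot vanish on a nonempty open set, since $X$ would vanish there too. Therefore $\dd\alpha=0$. Writing $\alpha=\dd h$, we find that $\exp(-h)X$ is parallel, so $\g L=0$.
\end{proof}

\section{Invariant complements}\label{algsec}

In this section we prove two splitting lemmas. By an \emph{extension} of a $\g$-module $U$ we mean a $\g$-module $E$ with a vector $\ev\neq0$ such that $\g\ev=0$ and $E/\rr\ev\simeq U$. The extension \emph{splits} if $\rr\ev$ has a $\g$-invariant complement in $E$.

\subsection{Null lines}
For indecomposable algebras, the following lemma is equivalent to \cite[Proposition 5.9]{acl}, which is verified there type by type, using eigenvalues for one of the types. The argument below applies to all subalgebras at once.

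\begin{lemma}\label{nulllemma}
Let $V$ be a Lorentzian vector space and $\g\subset\so(V)$ a subalgebra that preserves a null line $L$, with $\g L\neq0$. Then every extension $E$ of $L$ splits.
\end{lemma}

\begin{proof}
Choose $A\in\g$ with $A|_L=\Id$. We claim that the linear map $B\mapsto[A,B]+B$ of $\g$ is injective. Let $B$ be in its kernel, that is,
\[
BA=(A+\Id)B .
\]
Restricting to the line $L$ shows that $BL=0$. So $B$ induces a map $L^\perp/L\to L^\perp$ that intertwines $A$ with $A+\Id$. Since $L^\perp/L$ is Euclidean, the eigenvalues of $A$ on it have real part $0$. Consequently, those of $A+\Id$ on $L^\perp$ have real part $1$ or $2$. The two spectra are disjoint, so $BL^\perp=0$. Thus $B$ is skew-symmetric of rank at most one, and $B=0$.

By the claim, every $B\in\g$ can be written as $B=[A,C]+C$ with $C\in\g$. On the plane $E$, the element $A$ has the eigenvalues $0$ and $1$, so it is a projection with kernel $\rr\ev$. For $x\in AE$ we get
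\[
Bx=ACx-CAx+Cx=ACx\in AE .
\]
Hence $AE$ is an invariant complement of $\rr\ev$.
\end{proof}

\subsection{Non-degenerate subspaces}
Here we use three classical results.
\begin{itemize}
\item The Ambrose--Singer theorem \cite{as}: $\hol_p(g)$ is spanned by the endomorphisms $R(x,y)$, where $x,y\in T_pM$ and $R$ runs through the curvature tensors at all points of $M$, parallel transported to $p$ along all curves.
\item A real Lie algebra with a faithful, irreducible, finite-dimensional module is the direct sum of its centre and a semisimple ideal \cite[\S6.4, Proposition 5]{bourbaki}.
\item Weyl's theorem: finite-dimensional modules of a real semisimple Lie algebra are completely reducible \cite[\S6.2, Theorem 2]{bourbaki}.
\end{itemize}
The next proof combines two standard arguments: the algebraic step in the de Rham--Wu theorem \cite{derham,wu}, and the splitting argument for reductive algebras (compare \cite[Lemma 5.6]{acl}).

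\begin{lemma}\label{nondeglemma}
Let $\g=\hol_p(g)$, and let $U\subset V=T_pM$ be a non-degenerate, invariant and irreducible subspace with $\g U\neq0$. Then every extension $E$ of $U$ splits.
\end{lemma}

\begin{proof}
Since $V=U\oplus U^\perp$, the ideal $\h=\{A\in\g\mid AU^\perp=0\}$ acts faithfully on $U$. Each tensor $R$ in the Ambrose--Singer theorem has values in $\g$, which preserves $U$. The pair symmetry of $R$ therefore gives $R(U,U^\perp)=0$, and the Bianchi identity then gives
\[
R(U,U)U^\perp=0,\qquad R(U^\perp,U^\perp)U=0 .
\]
It follows that $\h|_U=\g|_U$. So $\h$ acts irreducibly and non-trivially on $U$, and it is semisimple or has a central element $Z\ne0$.

In either case $\rr\ev$ has an $\h$-invariant complement $\wt U$ in $E$. In the first case this is Weyl's theorem. In the second, $Z$ is invertible on $U$ by Schur's lemma and $Z\ev=0$, so we can take $\wt U=ZE$. Now $\h\ev=0$ and $\h U=U$ imply $\wt U=\h E$. As $\h$ is an ideal, this space is $\g$-invariant.
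\end{proof}

\section{The holonomy of $\tg$ for Lorentzian $g$}\label{holsec}

We now combine the lemmas, keeping the notation of Section \ref{geomsec}.

\begin{proof}[Proof of Theorem \ref{main}]
If $T=V$, then (1) holds by \eqref{quotient}. Otherwise the $\g$-invariant subspace $T^\perp\subset V$ is nonzero, and we choose a minimal nonzero $\g$-invariant subspace $U\subset T^\perp$. By minimality, $U\cap U^\perp$ is $0$ or $U$. Since $g$ is Lorentzian, $U$ is therefore non-degenerate or a null line.

By \eqref{action}, the space $E=\rr\ev\oplus U$ is invariant under $\tgg$ and is annihilated by $T$. Hence it is a module over $\tgg/T\simeq\g$, and as such it is an extension of $U$.

Suppose that $\g U\neq0$. By Lemma \ref{nulllemma} or Lemma \ref{nondeglemma}, the line $\rr\ev$ has a $\tgg$-invariant complement $\wt U$ in $E$. If $U$ is a null line, this contradicts Lemma \ref{geomlemma}(2). If $U$ is non-degenerate, then so is $\wt U$, because $\ev$ is orthogonal to all of $E$. This contradicts the indecomposability of $\tgg$.

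Thus $\g U=0$, and $M$ has a nonzero parallel vector field $X$. Lemma \ref{geomlemma}(1) provides the parallel vector field $\wt X=f\del_v+u^{-1}X$, which satisfies $\tg(\wt X,\wt X)=g(X,X)$. By indecomposability, $\wt X$ is null, and hence so is $X$. The parallel null vector fields $\del_v$ and $\wt X$ are orthogonal and linearly independent, so (2) holds.
\end{proof}

\begin{remark}
If $g$ is Riemannian, there are no null lines or null vectors in $V$. The same proof, without Lemmas \ref{geomlemma}(2) and \ref{nulllemma}, then shows that $\hol(\tg)=\hol(g)\ltimes\rr^n$ whenever $\tg$ is indecomposable. This recovers the result of \cite{leistner,acgl} mentioned in the introduction.
\end{remark}

\end{document}
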